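\documentclass[11pt, reqno]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{;}{a}{}{,}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\eps}{\varepsilon}

\title{The directed landscape from the drift of its trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rahman and Vir\'ag proved that the directed landscape is determined by its geodesic trees in any sequence of directions that is unbounded above and below. We give a short proof. The main step is that a single tree determines its Busemann function, which a martingale estimate recovers from the average drift of the branches. A continuity argument along one geodesic then gives the theorem.
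\end{abstract}

\section{Introduction}

The directed landscape of \citet{DOV} is a random continuous function
$$\cL:\R^4_\uparrow=\{(x,s;y,t)\in\R^4:s<t\}\to\R .$$
It assigns a signed distance to two points of space-time, and it is the conjectured scaling limit of planar random metrics in the KPZ class. From a typical point there is one semi-infinite geodesic in a given direction. These geodesics merge, and so form a tree.

We are concerned with recovering distances from the shapes of geodesics. \citet{Dau21} showed that the shapes of all finite geodesics determine $\cL$. \citet{RV24} showed that the trees in a sequence of directions, unbounded on both sides, are enough. Their proof uses two trees at a time. It recovers the difference of the two Busemann functions from its set of increase, using the stationary horizon and the exact Hausdorff measure of the Brownian zero set. It then cuts geodesics into finitely many tree segments, builds restricted distances and intermediate trees, and returns to $\cL$ through the shock measure.

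Our proof has two steps. The first uses one tree, with Busemann function $W$. In a smooth setting, a geodesic would move with velocity $\frac12\partial_xW$. Neither quantity exists here, but shear invariance makes the relation exact in conditional expectation, once it is integrated in space. Over a time step $\eps$ the error is a martingale difference with variance $O(\eps^{4/3})$. The errors from $O(1/\eps)$ steps therefore have a vanishing sum, and the tree determines $W$. We have not found this statement in the literature. The convexity identity behind it is of the kind used by \citet{Pim} to compute the mean location of a maximum.

The second step compares two landscapes with the same trees. By the first step, they give the same length to every tree segment. We show that from each interior point of a geodesic, a later point of that geodesic can be reached along a limit of tree segments. Continuity then forces the two landscapes to be equal. The idea of following a geodesic along a left tree and a right tree is from \citet[Section~3]{RV24}. So is the use, for this purpose, of Dauvergne's theorem that geodesics do not pass through $3$-stars. The simplification is that we never need the number of segments to be finite, or the two directions to be the same along the geodesic.

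We quote Dauvergne's theorem and basic facts about $\cL$ and the Busemann function in one fixed direction; they are listed in Section~\ref{sec:facts}. No result of \citet{RV24} is used. We also do without competition interfaces, overlap convergence, the dimension of star points, and the joint law of two Busemann functions.

\section{Main result}

\subsection{The geodesic tree}

A path is a continuous function $\pi$ on a closed interval, and we write $\bar\pi(r)=(\pi(r),r)$. It is a \textbf{geodesic} if
$$\cL(\bar\pi(r_1);\bar\pi(r_3))=\cL(\bar\pi(r_1);\bar\pi(r_2))+\cL(\bar\pi(r_2);\bar\pi(r_3))\qquad\text{for all }r_1<r_2<r_3 .$$
A geodesic on $[s,\infty)$ has \textbf{direction} $\theta$ if $\pi(t)/t\to\theta$. For fixed $\theta\in\R$ and $p\in\R^2$, there is almost surely exactly one geodesic $\gamma^\theta_p$ from $p$ with direction $\theta$ \citep[Section~3]{RV21}. The \textbf{geodesic tree} is the family
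$$\GT_\theta=(\gamma^\theta_p:p\in\Q^2).$$
It takes values in the space $\Gamma$ of families of semi-infinite paths, one from each rational point. We give $\Gamma$ the $\sigma$-algebra generated by the evaluation maps, and $C(\R^4_\uparrow,\R)$ the topology of locally uniform convergence.

\begin{theorem}[\citealp{RV24}]\label{thm:main}
Let $\theta_n^+\to+\infty$ and $\theta_n^-\to-\infty$. There is a measurable map $F:\Gamma^{\mathbb N}\to C(\R^4_\uparrow,\R)$ such that
$$F(\GT_{\theta_1^+},\GT_{\theta_1^-},\GT_{\theta_2^+},\GT_{\theta_2^-},\ldots)=\cL\qquad\text{almost surely.}$$
\end{theorem}

The \textbf{Busemann function} in direction $\theta$ is
$$W_\theta(p;q)=\lim_{t\to\infty}\big(\cL(p;\theta t,t)-\cL(q;\theta t,t)\big),\qquad p,q\in\R^2 .$$

\begin{theorem}\label{thm:one}
For each $\theta\in\R$, the function $W_\theta$ is almost surely equal to a measurable function of $\GT_\theta$.
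\end{theorem}

\begin{remark}
The original statement of Theorem~\ref{thm:main} uses the Borel $\sigma$-algebra of a Hausdorff-type metric on $\Gamma$. Evaluations are continuous in that metric, so our $F$ is measurable in that sense too.
\end{remark}

\subsection{The facts we use}\label{sec:facts}

Put $\cA(x,s;y,t)=\cL(x,s;y,t)+(x-y)^2/(t-s)$. Let $\cF_r$ be the completed $\sigma$-algebra generated by the values $\cL(x,s;y,t)$ with $r\le s<t$. Throughout, $B$ is a two-sided Brownian motion with variance parameter $2$, independent of $\cL$.

The first three facts are from \citet[Definition~10.1, Lemma~10.2, Corollary~10.7 and Theorem~12.1]{DOV}.
\begin{description}
\item[(L1)] $\cL$ is continuous and satisfies $\cL(p;q)\ge\cL(p;o)+\cL(o;q)$ whenever the three times increase from $p$ to $o$ to $q$. Each fixed pair in $\R^4_\uparrow$ is almost surely joined by a geodesic.
\item[(L2)] For fixed $x,x',r\in\R$ and $\eps>0$, the process $z\mapsto\cA(x,r;x'+z,r+\eps)$ is independent of $\cF_{r+\eps}$. By translation, shear and scale invariance, it has the law of $z\mapsto\eps^{1/3}\cA(0,0;\eps^{-2/3}z,1)$.
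\item[(L3)] For every $T$ there is a random variable $C_T$ with finite second moment such that $|\cA(x,s;y,t)|\le C_T(1+|x|+|y|)$ for all $x,y\in\R$ and $-T\le s<t\le T$.
\end{description}
The next three hold for each fixed $\theta$; see \citet[Corollary~3.22 and Theorem~3.23]{RV21} and \citet[Theorems~5.1 and~5.3]{BSS}.
\begin{description}
\item[(W1)] Almost surely $W_\theta$ exists, is continuous, and is additive: $W_\theta(p;q)=W_\theta(p;o)+W_\theta(o;q)$. It is stationary and ergodic under horizontal shifts of the plane.
\item[(W2)] For fixed $t$, the process $x\mapsto W_\theta(x,t;0,t)$ is $\cF_t$-measurable and has the law of $B(x)+2\theta x$.
\item[(W3)] Almost surely, for all $p=(x,s)$ and $t>s$,
$$W_\theta(p;0,t)=\max_{z\in\R}\{\cL(p;z,t)+W_\theta(z,t;0,t)\}.$$
The maximizers are exactly the positions at time $t$ of the geodesics from $p$ with direction $\theta$.
\end{description}
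The last fact is \citet[Lemma~5.5]{Dau23}. It is used once, in Proposition~\ref{prop:equal}.
\begin{description}
\item[(S)] Almost surely, the following holds for every geodesic $\gamma:[s,t]\to\R$ and every $r\in(s,t)$. There are no three geodesics on a common interval $[r,r']$, with $r'>r$, that start at $\bar\gamma(r)$ and are pairwise disjoint on $(r,r']$.
\end{description}

By (W3) and additivity, $\cL\le W_\theta$ on $\R^4_\uparrow$. Call a path \textbf{$\theta$-tight} if $\cL=W_\theta$ for every time-ordered pair of points on it. A tight path is a geodesic, because $W_\theta$ is additive. Every geodesic with direction $\theta$ is $\theta$-tight. Indeed, (W3) gives equality for pairs that begin at its starting point, and the other pairs follow by subtraction.

\section{The drift of a tree}

In this section we fix $\theta$, write $W=W_\theta$, and prove Theorem~\ref{thm:one}.

For fixed $r<r'$, let $Z_{r,r'}(x)$ be the largest maximizer of
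$$z\mapsto\cL(x,r;z,r')+W(z,r';0,r').$$
It exists by (L3) and (W2). If $(x,r)$ is rational, then $Z_{r,r'}(x)=\gamma^\theta_{(x,r)}(r')$ by (W3).

The function $Z_{r,r'}$ is non-decreasing. To see this, suppose that $x<x'$ and $z=Z_{r,r'}(x)>Z_{r,r'}(x')$. The two tight paths given by (W3) cross at a point $o$, and
$$\cL(x',r;z,r')\ge\cL(x',r;o)+\cL(o;z,r')=W(x',r;z,r').$$
So $z$ is also a maximizer for $x'$, a contradiction.

Fix $a<b$ and define the \textbf{drift}
$$J(r,r')=\int_a^b\big(Z_{r,r'}(x)-x\big)\,dx .$$
By monotonicity, this is a limit of Riemann sums over rational $x$. Hence $J(r,r')$ is a measurable function of $\GT_\theta$ when $r$ is rational.

\begin{lemma}\label{lem:step}
Let $r\in\R$ and $\eps>0$, and put $Y=2J(r,r+\eps)-\eps\,W(b,r;a,r)$. Then
$$\E[Y\mid\cF_{r+\eps}]=0\qquad\text{and}\qquad\E Y^2\le c\,(\eps^{4/3}+\eps^2),$$
where $c$ depends only on $\theta,a,b$. Also, $W(0,r;0,r+\eps)$ is integrable.
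\end{lemma}

\begin{proof}
Write $w(z)=W(z,r+\eps;0,r+\eps)$, $Z=Z_{r,r+\eps}$ and $H(x)=W(x,r;0,r+\eps)$. By (W3), $H(x)$ is the maximum and $Z(x)$ is the largest maximizer of
\begin{equation}\label{eq:max}
z\mapsto\cA(x,r;z,r+\eps)-\frac{(z-x)^2}{\eps}+w(z).
\end{equation}

We begin with the moments. Fix $x$ and substitute $z=x+\theta\eps+\eps^{2/3}v$. By (L2) and (W2), the function \eqref{eq:max} minus $w(x+\theta\eps)$ has the law of
$$v\mapsto\eps^{1/3}\big(\cA(0,0;v,1)+B(v)-v^2\big)-\theta^2\eps .$$
The variable $M=\sup_v|\cA(0,0;v,1)+B(v)|/(1+|v|)$ has finite second moment by (L3). Comparison with $v=0$ shows that any maximizer satisfies $v^2\le M(2+|v|)$, and so $|v|\le M+2$. The maximum of the bracket thus lies in $[-M,M(M+3)]$. It follows that $H(x)$ is integrable and that
$$\E\big(Z(x)-x\big)^2\le2\theta^2\eps^2+2\eps^{4/3}\,\E(M+2)^2 .$$
The bound on $\E Y^2$ follows from Cauchy--Schwarz and (W2).

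For the conditional mean, define $\widetilde H(x)$ and $\widetilde Z(x)$ in the same way as $H(x)$ and $Z(x)$, but with $\cA(0,r;z,r+\eps)$ in place of $\cA(x,r;z,r+\eps)$ in \eqref{eq:max}. By (L2), for fixed $x$ these two processes in $z$ have the same law, and each is independent of $\cF_{r+\eps}$. Since $w$ is $\cF_{r+\eps}$-measurable, the pairs $(H(x),Z(x))$ and $(\widetilde H(x),\widetilde Z(x))$ have the same conditional law given $\cF_{r+\eps}$.

Now
$$\widetilde H(x)+\frac{x^2}{\eps}=\max_z\Big\{\frac{2xz}{\eps}+\cA(0,r;z,r+\eps)-\frac{z^2}{\eps}+w(z)\Big\}$$
is a finite maximum of affine functions of $x$, in the sense that its value is finite for each $x$. It is therefore convex, with subgradient $2\widetilde Z(x)/\eps$ at $x$. Integrating,
$$\eps\big(\widetilde H(b)-\widetilde H(a)\big)=2\int_a^b\big(\widetilde Z(x)-x\big)\,dx .$$
Take conditional expectations given $\cF_{r+\eps}$, using Fubini's theorem on the right. Each term now involves only one value of $x$, so the tildes may be removed. Since $H(b)-H(a)=W(b,r;a,r)$, this gives $\E[Y\mid\cF_{r+\eps}]=0$.
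\end{proof}

\begin{proposition}\label{prop:drift}
Fix $s<t$, and let $t_k=s+k(t-s)/n$. Almost surely, as $n\to\infty$ along powers of $2$,
\begin{equation}\label{eq:drift}
2\sum_{k=0}^{n-1}J(t_k,t_{k+1})\;\longrightarrow\;\int_s^tW(b,r;a,r)\,dr .
\end{equation}
\end{proposition}

\begin{proof}
Let $\eps=(t-s)/n$, and let $Y_k$ be the variable of Lemma~\ref{lem:step} with $r=t_k$. It is $\cF_{t_k}$-measurable and has conditional mean zero given $\cF_{t_{k+1}}$. The $Y_k$ are thus orthogonal, and
$$\E\Big(\sum_{k=0}^{n-1}Y_k\Big)^2\le cn(\eps^{4/3}+\eps^2)=O(n^{-1/3}).$$
This is summable along powers of $2$, so $\sum_kY_k\to0$ almost surely. Finally, $\sum_k\eps\,W(b,t_k;a,t_k)$ is a Riemann sum of a continuous function, and it converges to the integral in \eqref{eq:drift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Apply \eqref{eq:drift} for all rational $a<b$ and $s<t$. The left side is a measurable function of $\GT_\theta$. Since $W$ is continuous, the tree determines all the horizontal increments $W(b,r;a,r)$.

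It remains to find $W(0,s;0,t)$ for $s<t$. By additivity,
$$W(x,s;x,t)=W(x,s;0,s)+W(0,s;0,t)+W(0,t;x,t).$$
The left side is stationary and ergodic in $x$ by (W1), and integrable by Lemma~\ref{lem:step}. The ergodic theorem gives, almost surely,
$$W(0,s;0,t)=\E\,W(0,s;0,t)-\lim_{N\to\infty}\frac1N\int_0^N\big(W(x,s;0,s)+W(0,t;x,t)\big)\,dx .$$
The right side involves only a deterministic constant and horizontal increments. By additivity, every value of $W$ at a pair of rational points is now almost surely a measurable function of $\GT_\theta$. These values determine $W$ by continuity.
\end{proof}

\begin{remark}
Since tree paths are tight, one tree determines the lengths of all its segments. \citet{RV24} ask whether one tree determines $\cL$, and report an announcement by Bhatia that one tree together with its lengths does so. With Theorem~\ref{thm:one}, that result would answer their question. We neither prove nor use it.
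\end{remark}

\section{Two landscapes with the same trees}\label{sec:two}

Let $\Theta=\{\theta_n^+,\theta_n^-:n\ge1\}$. In this section, $\cL$ and $\cL'$ are directed landscapes on one probability space that almost surely have the same tree in each direction $\theta\in\Theta$. By Theorem~\ref{thm:one}, they almost surely have the same Busemann function $W_\theta$ for each $\theta\in\Theta$. The words geodesic and tight refer to $\cL$ unless we say otherwise.

Call a path \textbf{shared} if $\cL=\cL'$ for every time-ordered pair of points on it. For $\theta\in\Theta$ and $p\in\Q^2$, the path $\gamma_p^\theta$ is $\theta$-tight for both landscapes, so it is shared.

\begin{lemma}\label{lem:arms}
Almost surely, for every $(y,t)\in\Q^2$ and every $o=(x,r)\in\R^2$ with $r<t$, there are shared geodesics $\lambda,\rho:[r,t]\to\R$ that start at $o$ and satisfy $\lambda(t)<y<\rho(t)$.
\end{lemma}

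\begin{proof}
We construct $\rho$. The construction of $\lambda$ is the mirror image, using $\theta_n^-\to-\infty$.

First we choose a direction. By (W2), the variable
$$m_\theta=\inf_{z\le y}W_\theta(y+1,t;z,t)$$
has the law of $\inf_{v\ge1}\{B(v)+2\theta v\}$, so it tends to infinity in probability as $\theta\to\infty$. Hence, almost surely, $\sup_{\theta\in\Theta}m_\theta=\infty$ for all rational $(y,t)$. This event does not involve $o$. Given $o$, the quantity $\sup_z\cL(o;z,t)-\cL(o;y+1,t)$ is finite by (L3), and we pick $\theta\in\Theta$ such that $m_\theta$ exceeds it. Then, for all $z\le y$,
$$W_\theta(o;z,t)\ge W_\theta(o;y+1,t)+m_\theta\ge\cL(o;y+1,t)+m_\theta>\cL(o;z,t).$$
So any $\theta$-tight path on $[r,t]$ that starts at $o$ ends strictly to the right of $y$.

It remains to find such a path that is shared. Take rational points $p_n=(x_n,r_n)\to o$ with $r_n<r$. Let $\pi_n$ be the restriction of $\gamma^\theta_{p_n}$ to $[r_n,t]$, and let $K_n=\max|\pi_n|$. Below, $C$ denotes finite random constants that do not depend on $n,u,v$. For $r_n\le u<v\le t$, cut $\pi_n$ at times $u$ and $v$ and apply (L3) to each of the at most three pieces. Also, $W_\theta(z,t;0,t)\le C(1+|z|)$ by (W2). We get
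$$W_\theta(p_n;0,t)=\cL(p_n;\bar\pi_n(t))+W_\theta(\bar\pi_n(t);0,t)\le C(1+K_n)-\frac{(\pi_n(v)-\pi_n(u))^2}{v-u}.$$
The left side is bounded in $n$, so
$$(\pi_n(v)-\pi_n(u))^2\le C(1+K_n)(v-u).$$
Taking $u=r_n$ gives $(K_n-|x_n|)^2\le C(1+K_n)$. Thus $K_n$ is bounded, and the $\pi_n$ are uniformly H\"older continuous. By Arzel\`a--Ascoli, a subsequence converges uniformly on $[r,t]$ to a path $\rho$ with $\rho(r)=x$. Each $\pi_n$ is $\theta$-tight and shared. So is $\rho$, because $\cL$, $\cL'$ and $W_\theta$ are continuous.
\end{proof}

\begin{proposition}\label{prop:equal}
Almost surely, $\cL=\cL'$.
\end{proposition}

\begin{proof}
Fix a rational pair $(p;q)=(x,s;y,t)\in\R^4_\uparrow$, and let $\gamma$ be a geodesic from $p$ to $q$. Abbreviate
$$\ell(u,v)=\cL(\bar\gamma(u);\bar\gamma(v)),\qquad\ell'(u,v)=\cL'(\bar\gamma(u);\bar\gamma(v)).$$
We claim that
\begin{equation}\label{eq:advance}
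\text{for every }r\in(s,t)\text{ there is }r'\in(r,t]\text{ with }\ell'(r,r')=\ell(r,r').
\end{equation}
Let $\lambda$ and $\rho$ be given by Lemma~\ref{lem:arms} with $o=\bar\gamma(r)$, so that $\lambda(t)<\gamma(t)<\rho(t)$. If neither met $\gamma$ during $(r,t]$, then $\lambda<\gamma<\rho$ on all of $(r,t]$, contrary to (S). So one of them meets $\gamma$ at a time $r'\in(r,t]$. Then $\bar\gamma(r)$ and $\bar\gamma(r')$ lie on a shared path, which proves \eqref{eq:advance}.

Now fix $u\in(s,t)$ and consider the set
$$R=\{r\in(u,t]:\ell'(u,r)\ge\ell(u,r)\}.$$
It is non-empty by \eqref{eq:advance}, and it has a largest element $r$ by continuity. Suppose that $r<t$, and take $r'$ from \eqref{eq:advance}. The reverse triangle inequality for $\cL'$ and the geodesic property of $\gamma$ give
$$\ell'(u,r')\ge\ell'(u,r)+\ell'(r,r')\ge\ell(u,r)+\ell(r,r')=\ell(u,r').$$
So $r'\in R$, a contradiction. Hence $t\in R$, and letting $u\downarrow s$ gives $\cL'(p;q)\ge\cL(p;q)$.

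Exchanging the two landscapes gives the opposite inequality. They therefore agree at all rational pairs, and everywhere by continuity.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\mathcal T\in\Gamma^{\mathbb N}$ be the sequence of trees in the theorem. The space $C(\R^4_\uparrow,\R)$ is Polish, so $\cL$ has a regular conditional law $\kappa(\mathcal T,\cdot)$ given $\mathcal T$. Given $\mathcal T$, sample $\cL'$ from this law, independently of $\cL$. Then $(\mathcal T,\cL')$ has the same law as $(\mathcal T,\cL)$. In particular, $\cL'$ is a directed landscape whose sequence of trees is almost surely $\mathcal T$.

By Proposition~\ref{prop:equal}, $\cL=\cL'$ almost surely. Two independent samples of a law on a Polish space agree almost surely only if that law is a point mass. Thus $\mathcal T$ almost surely belongs to the measurable set
$$G=\big\{\tau\in\Gamma^{\mathbb N}:\kappa(\tau,\cdot)\otimes\kappa(\tau,\cdot)\text{ gives full mass to the diagonal}\big\},$$
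on which $\kappa(\tau,\cdot)$ is a point mass. Let $F(\tau)$ be the location of this mass for $\tau\in G$, and put $F(\tau)=0$ otherwise. For every Borel set $A$ we have $G\cap F^{-1}(A)=\{\tau\in G:\kappa(\tau,A)=1\}$, so $F$ is measurable. By construction, $F(\mathcal T)=\cL$ almost surely.
\end{proof}

\end{document}
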